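\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Ql{\overline{\QQ}_\ell}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calU{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

\title{Contractible curves and a ``Riemann hypothesis'' for loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restrict a lisse $\ell$-adic sheaf on a normal variety over a finite field to a singular curve. Its monodromy around the loops of the dual graph is not seen by the Frobenius eigenvalues on that curve. We show that it nevertheless obeys an archimedean constraint. There is a single homomorphism to $\CC$, valid for all sheaves and varieties at once, under which every eigenvalue of such a monodromy has absolute value $1$. The sheaf need not be known to come from geometry. The proof combines the decomposition theorem for contractions of curves on surfaces with a tensor power argument.
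\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{What do Frobenius eigenvalues miss?}

The theory of weights starts from a fact about rank one. On a smooth variety over a finite field, a coefficient object of rank one has finite geometric monodromy. Deligne \cite[\S 1.3]{del} builds determinantal weights on this fact, and Kedlaya \cite[\S\S 6.1--6.2]{ked} does the same in rigid cohomology.

The fact fails once the variety has a node. Fix distinct primes $p$ and $\ell$, glue $0$ to $\infty$ in $\PP^1_{\FF_p}$, and glue the two stalks of the constant sheaf by an $\ell$-adic unit $u$. Every Frobenius eigenvalue of the resulting sheaf is $1$, whatever $u$ is. For $u=p$ we even get a compatible system over all $\ell \neq p$. This sheaf is pure of weight $0$, yet it ought not to come from geometry, since parallel transport should preserve a polarization.

Can such a sheaf occur inside the restriction of a sheaf on a smooth variety? We show that it cannot. In this respect all lisse sheaves over finite fields behave as though they were polarized.

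\subsection{The results}

Put $k=\overline{\FF}_p$. A lisse $\Ql$-sheaf on a $k$-variety is \emph{arithmetic} if it comes from a lisse sheaf on a model over a finite field.

A \emph{polygon} is a nodal curve $Z$ obtained from smooth connected curves $C_i$ ($i \in \ZZ/m$, $m\geq 1$), with distinct marked points $a_i,b_i \in C_i$, by gluing $b_i$ to $a_{i+1}$. The $C_i$ need not be proper or rational. For a unit $u \in \overline{\ZZ}_\ell^\times$, let $\calL_u$ be the rank one sheaf on $Z$ which is constant on each $C_i$ and has monodromy $u$ around the polygon.

We call $u$ a \emph{multiplier} if there are a normal $k$-variety $X$, an arithmetic sheaf $\calE$ on $X$, and a morphism $f$ from a polygon to $X$, such that $\calL_u$ is a lisse subquotient of $f^*\calE$. Let $\calU$ be the set of all multipliers, and let $\QQ[\calU] \subset \Ql$ be the $\QQ$-algebra that they generate.

\begin{theorem}\label{thm:main}
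There is a ring homomorphism $\iota: \QQ[\calU] \to \CC$ such that $|\iota(u)|=1$ for every $u \in \calU$.
\end{theorem}

So a totally real multiplier is $\pm 1$, and a multiplier which is a Weil number has weight $0$. One cannot expect roots of unity. Indeed, every Weil number of weight $0$ has a power which is a multiplier (Proposition~\ref{prop:sharp}).

Because one $\iota$ serves for all multipliers, the theorem has consequences in any rank. For a connected reduced curve $Z$, let $\Gamma$ be the bipartite graph whose vertices are the irreducible components and the singular points, and whose edges are the branches at the singular points. A lisse sheaf on $Z$ which is constant on the normalization gives a representation of the discrete group $\pi_1(\Gamma)$.

\begin{cor}\label{cor:unitary}
Let $\calE$ be an arithmetic sheaf on a normal $k$-variety $X$, and let $f:Z \to X$ be a morphism from a connected reduced curve. Let $\calF$ be a lisse subquotient of $f^*\calE$ which is constant on the normalization of $Z$, with associated representation $\sigma$ of $\pi_1(\Gamma)$.
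\begin{enumerate}
\item[(a)] The function $\iota \circ \Trace \sigma$ is the character of a unitary representation.
\item[(b)] If $\Trace\sigma$ takes rational values, then all complex roots of the characteristic polynomial of each $\sigma(\gamma)$ have absolute value $1$.
\item[(c)] If $\Trace\sigma$ takes values in $\ZZ[1/p]$, then every subgroup of $\pi_1(\Gamma)$ on which it is $p$-adically bounded has virtually unipotent image under $\sigma$.
\end{enumerate}
\end{cor}

\subsection{Earlier sources of positivity}

Over $\CC$, statements of this kind come from the Hodge metric or from harmonic maps; see for instance Lasell and Ramachandran \cite{lr}. In characteristic $p$, the known case is that of Tate modules of polarized abelian schemes. There the loops act by quasi-isogenies which respect the polarization, and the Rosati involution is positive. This is the reason that the groups in the uniformization theorems of Rapoport and Zink \cite{rz} are compact modulo center at infinity.

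To imitate that argument for a general sheaf, one would first need the sheaf to come from geometry. Lafforgue \cite{laf} proved this on curves, but in higher dimension it is an open question \cite{dri}. One would then need the standard conjectures for the fibres. On the conjecture of Hodge type, Ancona \cite{anc} treated abelian fourfolds, and the preprint \cite{oai}, through a theorem of Milne \cite{mil}, treats all abelian varieties. These results do not reach general sheaves, and we do not use them. We know of no earlier archimedean restriction on the multipliers of an arbitrary arithmetic sheaf.

\subsection{From nondegeneracy to an inequality}

Place a nodal curve $Z$ on a smooth surface mapping to $X$, and blow up points until $Z$ can be contracted. The decomposition theorem then says that the intersection form of $Z$, taken with coefficients in a pure sheaf, is nondegenerate. Further blowing up turns the diagonal entries of this form into arbitrary rational numbers beyond some threshold. So certain expressions in the multipliers can never equal a large rational number.

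If Theorem~\ref{thm:main} failed, some multipliers would satisfy a relation whose $j$-th power has exponentially small coefficients. We realize that power by a curve in a product of $O(j)$ varieties, with a threshold that is only polynomial in $j$. This produces a degenerate intersection form.

Several of these ideas are borrowed. The reading of the decomposition theorem in terms of intersection forms is that of de Cataldo and Migliorini \cite{dcm}. Extracting a sign from nondegeneracy along a family of forms goes back at least to McMullen \cite{mcm}. The use of high tensor powers to remove a loss is the Rankin device of \cite{del,ked}. Lemma~\ref{lem:relation} is an easy relative of Purbhoo's Nullstellensatz for amoebas \cite{pur}.

\subsection{Loose ends}

The theorem falls short of what should be true in three ways.

First, we expect every multiplier to be algebraic, with \emph{all} of its complex conjugates on the unit circle. We construct only one $\iota$, and we do not know that it is injective.

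Second, the method sees only determinants, so it cannot exclude unipotent monodromy around a loop. In particular, it does not settle Deligne's conjecture \cite[1.2.10]{del} on companions for singular normal varieties, where one must control the loops in the fibres of a resolution.

Third, we treat only $\ell$-adic coefficients. We expect the same result for the overconvergent $F$-isocrystals of \cite{ked}, but we have not proved it.

\subsection{Structure of the paper}

Chapter~\ref{sec:prelim} lists the results that we quote and puts multipliers in a standard form. Chapter~\ref{sec:forms} studies intersection forms with coefficients. Chapter~\ref{sec:arch} proves the theorem and its corollary, and gives examples.

\section{Pure sheaves and their multipliers}\label{sec:prelim}

\subsection{Conventions and quoted results}

Varieties are separated and of finite type over $k$. We fix an isomorphism $\ZZ_\ell(1) \cong \ZZ_\ell$ over $k$ and omit Tate twists. Subquotients are taken in the category of lisse sheaves. A lisse sheaf is \emph{pure} if it comes from a lisse sheaf which is pure of weight $0$ on a model over a finite field. Pullbacks and tensor products of pure sheaves are pure.

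We use the following results.

\begin{enumerate}
\item[(Q1)] On a smooth variety over a finite field, an irreducible lisse sheaf becomes pure of weight $0$ after a geometrically constant twist \cite[VII.7]{laf}, \cite[\S 1]{del2}.

\item[(Q2)] A pure sheaf on a smooth $k$-variety is semisimple \cite[3.4.1]{del}.

\item[(Q3)] Intermediate extensions and proper direct images preserve purity, and a pure perverse sheaf is semisimple over $k$ \cite[5.1.14, 5.3.2, 5.3.8]{bbd}.

\item[(Q4)] On a smooth projective surface over $k=\overline{\FF}_p$, a connected curve with negative definite intersection matrix can be contracted to a point of a normal projective surface, by a morphism which is an isomorphism elsewhere \cite[Theorem~2.9]{art}.

\item[(Q5)] Every integral variety has an alteration which is the complement of a divisor in a smooth projective variety \cite[Theorem~4.1]{dj}.

\item[(Q6)] If a subscheme $Z$ of a projective space has Hilbert polynomial $\delta t+\chi$, then $\calI_Z(e)$ is globally generated for $e \geq \binom{\delta}{2}+\chi$ \cite{got}.
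\end{enumerate}

\subsection{A standard form}

A multiplier is \emph{standard} if it arises from data $(X,\calE,f)$ in which
\begin{itemize}
\item $X=\overline{X}\setminus D$, with $\overline{X}$ smooth, projective and connected, and $D$ an effective divisor;
\item $\calE$ is pure;
\item either $D$ is empty, or $\pi_1(X)$ acts on $\calE$ through a pro-$\ell$ group.
\end{itemize}
For example, $-1$ is standard. Take a connected \'etale double cover $C \to X$ of a smooth projective curve, let $\calE$ be its sign character, and form a polygon by gluing the two points of one fibre of $C$.

\begin{lemma}\label{lem:standard}
Every multiplier $u$ has a positive power which is standard.
\end{lemma}

\begin{proof}
Let $(X,\calE,f:Z\to X)$ give rise to $u$, with $X$ connected and hence integral. Pass to a connected finite \'etale cover which trivializes the reduction of a lattice in $\calE$, and apply (Q5). We obtain an alteration $X' \to X$ of the required shape, on which $\calE$ has pro-$\ell$ monodromy. Let $X' \to X'' \to X$ be its Stein factorization.

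Since $X$ is normal and $X''$ is integral, the finite surjection $X''\to X$ is universally open (Chevalley's criterion, EGA IV, 14.4.4). So every irreducible component of $C_i\times_X X''$ surjects onto $C_i$. Given a point of $X''$ above $f(a_i)$, we can therefore lift a finite cover of $C_i$ to $X''$, starting at that point and ending above $f(b_i)$.

Continue in this way around the polygon repeatedly. The fibres of $X''\to X$ are finite, so some point above $f(a_1)$ is visited twice. The portion between the two visits is a polygon mapping to $X''$, which winds around $Z$ some number $n \geq 1$ of times.

Each side of this polygon has a finite cover which lifts to $X'$. The ends of consecutive lifts lie in a common fibre of $X'\to X''$. These fibres are connected, so we can join the ends by chains of curves inside them. The result is a polygon $Z'$ with maps to $X'$ and to $Z$ which agree on $X$. The pullback of $\calL_u$ to $Z'$ is $\calL_{u^n}$, so the latter is a subquotient of $\calE|_{Z'}$.

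Finally, take a composition series of $\calE|_{X'}$ on a model over a finite field. Having rank one, $\calL_{u^n}$ is a subquotient of the pullback of one constituent. By (Q1), that constituent is pure as a sheaf on $X'$.
\end{proof}

\section{Intersection forms with coefficients}\label{sec:forms}

\subsection{Nondegeneracy}

Let $Y$ be a smooth connected projective surface, let $j:V\hookrightarrow Y$ be a dense open subset, and let $\calH$ be a pure sheaf on $V$. Let $Z\subset Y$ be a connected nodal curve with smooth components. Let $Z^\circ \subseteq Z\cap V$ be a dense open subset of $Z$ containing all the nodes. For a component $C$ of $Z$, put $C^\circ=C\cap Z^\circ$, and let $\nu(C)$ be the number of nodes on $C$. In this section and the next we assume:

\begin{enumerate}
\item[$(*)$] Near each $y\in Z\setminus V$, the set $Y\setminus V$ is a smooth curve transverse to $Z$, and the local fundamental group of $V$ at $y$ acts on $\calH$ through a pro-$\ell$ group.
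\end{enumerate}

Let $\calG$ be a subquotient of $\calH|_{Z^\circ}$. It is semisimple on each $C^\circ$ by (Q2). Hence for $y\in C^\circ$ there is a canonical projection $P_{C,y}:\calG_y\to H^0(C^\circ,\calG)$ onto the monodromy invariants. On the space
\[
M(\calG)=\bigoplus_C H^0(C^\circ,\calG)
\]
we define the \emph{adjacency operator} $A$ by
\[
(Av)_C=\sum_{C'\neq C}\ \sum_{y\in C\cap C'} P_{C,y}(v_{C'}(y)).
\]
A family of numbers $b=(b_C)$ acts on $M(\calG)$ diagonally.

\begin{prop}\label{prop:nondeg}
Suppose that the intersection matrix of $Z$ is negative definite, and put $b_C=-C^2$. Then $b-A$ is invertible on $M(\calG)$.
\end{prop}

\begin{proof}
By semisimplicity, $M$ is exact on subquotients of $\calH|_{Z^\circ}$, and $A$ is functorial. It is therefore enough to prove that $b-A$ is injective on $M(\calH)$.

Put $K=(j_{!*}\calH[2])[-2]$. Its cohomology sheaves are $\calF=j_*\calH$ in degree $0$ and a sheaf with finite support in degree $1$. Thus $H^i(Z,K)=0$ for $i>2$, and the same holds with $\calH$ replaced by its dual.

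Let $\pi:Y\to Y'$ contract $Z$ to a point $y'$, as in (Q4). The vanishing just noted shows that $R\pi_*K[2]$ is perverse. By (Q3) it is a direct sum of simple perverse sheaves. For a simple summand not supported at $y'$, both the stalk and the costalk at $y'$ vanish in degree $0$. For a summand supported at $y'$, they coincide. So the natural map
\begin{equation}\label{eq:iso}
H^2_Z(Y,K)\longrightarrow H^2(Z,K)
\end{equation}
is an isomorphism.

Let $y\in C\setminus V$. By Abhyankar's lemma, the maximal pro-$\ell$ quotient of the local fundamental group in $(*)$ is $\ZZ_\ell(1)$. By transversality, the inertia group of $C$ at $y$ surjects onto it. Hence $\calF|_C$ is the direct image of $\calH|_{C^\circ}$, and $H^0(C,\calF)=H^0(C^\circ,\calH)$. For $v\in M(\calH)$ we may therefore form
\[
\alpha(v)=\sum_C \cl(C)\cup v_C\in H^2_Z(Y,\calF).
\]
Restrict $\alpha(v)$ to the complement of the nodes in $V$. There $\calF=K=\calH$, and the purity isomorphism for a smooth divisor recovers $v$. So if $v\neq0$, the image of $\alpha(v)$ in $H^2_Z(Y,K)$ is nonzero. By \eqref{eq:iso}, its image in $H^2(Z,\calF)$ is then nonzero too.

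It remains to compute that image. We have
\[
H^2(Z,\calF)=\bigoplus_C H^2_c(C^\circ,\calH)\cong M(\calH),
\]
since each $H^2_c$ is the space of coinvariants, which is identified with the invariants by semisimplicity. The class $\cl(C)\cup v_C$ restricts on $C$ to $(C^2)v_C$. For $C'\neq C$, the class $\cl(C')\cup v_{C'}$ restricts on $C$ to $\sum_{y\in C\cap C'}\cl(y)\cup v_{C'}(y)$, which corresponds to $\sum_y P_{C,y}(v_{C'}(y))$. So the image of $\alpha(v)$ is $(A-b)v$.
\end{proof}

\subsection{Rational self-intersections}

We now drop the assumption of negative definiteness and let the diagonal vary.

\begin{prop}\label{prop:rational}
Let $b_C$ be any rational numbers satisfying
\[
b_C>\nu(C),\qquad b_C\geq 1-C^2
\]
for all components $C$. Then $b-A$ is invertible on $M(\calG)$.
\end{prop}

\begin{proof}
We blow up only points lying above $Z^\circ$ and away from nodes, so $(*)$ is preserved. If $b_C$ is an integer, blow up general points of $C$ until its self-intersection is $-b_C$.

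Otherwise, write $b_C=\lceil b_C\rceil-1/x$ with $x>1$ rational, and expand
\[
x=c_1-\cfrac{1}{c_2-\cfrac{1}{\cdots-\cfrac{1}{c_s}}}
\qquad (c_i\in\ZZ,\ c_i\geq2).
\]
Blow up a general point of $C$, then a general point of the new exceptional curve, and so on, $s$ times in all. This attaches to $C$ a chain $F_1,\dots,F_s$ with self-intersections $-2,\dots,-2,-1$. Blow up further general points until $F_i^2=-c_i$ and $C^2=-\lceil b_C\rceil$. The inequality $b_C\geq 1-C^2$ for the original $C$ makes this possible.

Let $Z'$ be the union of the strict transform of $Z$ and all the chains $F_1,\dots,F_s$. Each chain is negative definite. Taking the Schur complement of a chain adds $1/x$ to the diagonal entry at $C$. After all the chains are eliminated, the intersection matrix has diagonal entries $-b_C$ and the off-diagonal entries of $Z$. This matrix is negative definite because $b_C>\nu(C)$. Hence so is the intersection matrix of $Z'$.

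Now apply Proposition~\ref{prop:nondeg} to $Z'$ and the pullback of $\calG$. This pullback is constant on each chain, so the same elimination transforms the invertible operator of that proposition into $b-A$.
\end{proof}

\subsection{Surfaces through a given curve}

To use Proposition~\ref{prop:rational}, we need surfaces on which the numbers $C^2$ are not too negative.

\begin{lemma}\label{lem:surface}
Let $W$ be a smooth connected projective variety of dimension $w\geq3$, with very ample divisor $H$. Let $Z\subset W$ be a connected nodal curve of degree $\delta$ with smooth components. Then the inclusion of $Z$ factors as $Z\hookrightarrow Y\to W$, where $Y$ is a smooth connected projective surface on which each component $C$ of $Z$ satisfies
\[
C^2=2g(C)-2-K_W\cdot C-(w-2)\,\delta^2\,H\cdot C.
\]
\end{lemma}

\begin{proof}
Since $\chi(\calO_Z)\leq 1$, the sheaf $\calI_Z(\delta^2H)$ is globally generated by (Q6). Take $w-2$ general sections of it.

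At a smooth point of $Z$, the differentials of sections fill a space of dimension $w-1$. For $w-2$ of them to be dependent is a condition of codimension $2$. At a node they fill a space of dimension $w-2$, and dependence is a condition of codimension $1$. As $Z$ is a curve with finitely many nodes, the general sections have independent differentials everywhere on $Z$.

Their common zero locus is thus a smooth surface near $Z$. Let $Y$ be a resolution of its component through $Z$ which is an isomorphism near $Z$. The formula follows from adjunction.
\end{proof}

\section{The archimedean estimate}\label{sec:arch}

Fix standard multipliers $u_1,\dots,u_r$, and write $u^n=\prod_i u_i^{n_i}$ for $n\in\ZZ^r$. The main work is to prove the following.

\begin{quote}
\textbf{Claim.} There is a ring homomorphism $\QQ[u_1^{\pm1},\dots,u_r^{\pm1}]\to\CC$ which carries each $u_i$ to the unit circle.
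\end{quote}

We assume that the claim is false, and reach a contradiction in Section~\ref{subsec:end}.

\subsection{Relations with small coefficients}

\begin{lemma}\label{lem:relation}
There are a rational number $\rho\in(0,1)$ and an integer $d\geq 1$ with the following property. For each $j\geq1$ there is a relation
\begin{equation}\label{eq:relation}
1=a_0+\sum_{n\in S_j}a_n\,(u^n+u^{-n}),
\end{equation}
in which $S_j$ is a set of nonzero integer vectors in $[-jd,jd]^r$, all coefficients are rational of absolute value at most $\rho^j$, and $a_n\neq0$ for $n\in S_j$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_s\in\QQ[t_1^{\pm1},\dots,t_r^{\pm1}]$ generate the ideal of relations among the $u_i$. By assumption, they have no common zero on the compact torus $|t_1|=\dots=|t_r|=1$. So
\[
F(t)=\sum_i f_i(t)f_i(t^{-1})
\]
is strictly positive on that torus, while $F(u)=0$.

For a small rational $\epsilon>0$, the Laurent polynomial $g=1-\epsilon F$ has absolute value at most some rational $\rho<1$ on the torus. It also satisfies $g(u)=1$ and $g(t)=g(t^{-1})$. The coefficients of $g^j$ are its Fourier coefficients, so they are bounded by $\rho^j$. Take $d$ to bound the absolute values of the exponents in $g$, and expand $g(u)^j=1$.
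\end{proof}

\subsection{A bouquet of polygons}

Put $u_0=-1$. For $0\leq i\leq r$, choose standard data $X_i=\overline X_i\setminus D_i$, $\calE_i$ and $f_i:Z_i\to X_i$ for $u_i$. Choose a node $z_i$ of the polygon $Z_i$. Cutting $Z_i$ at $z_i$ gives an oriented chain of smooth curves $Z_i'$. Let $m$ be the total number of components of $Z_0',\dots,Z_r'$, and note that $m\geq2$. None of these choices depends on $j$.

Now fix a large $j$ and put $N=jd$. We call a quantity \emph{moderate} if its absolute value is bounded by a polynomial in $j$. For $n\in S_j$, define $n_0\in\{0,1\}$ by requiring $(-1)^{n_0}$ to be the sign of $a_n$, and put
\[
\zeta_n=(-1)^{n_0}u^n=\prod_{i=0}^r u_i^{n_i}.
\]

For each $n \in S_j$, join copies of $Z_0',\dots,Z_r'$ end to end, reversing the orientation of $Z_i'$ when $n_i<0$. Call the result the $n$-th \emph{handle}; it is a chain of $m$ curves. Attach the two ends of every handle to a copy $B$ of $\PP^1$, using $2|S_j|$ distinct points. This gives a connected nodal curve $Z^\circ$. Let $Z$ be the projective nodal curve obtained by smoothly completing its components.

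\begin{prop}\label{prop:bouquet}
The curves $Z^\circ\subseteq Z$ fit into data $(Y,V,\calH)$ satisfying $(*)$, in such a way that:
\begin{enumerate}
\item[(a)] the self-intersections of all components of $Z$ are moderate;
\item[(b)] $\calH|_{Z^\circ}$ has a rank one subquotient $\calL$ which is constant on each component, and has monodromy $\zeta_n$ around the $n$-th handle.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\leq i\leq r$ and $1\leq h\leq N$, define $\phi_{i,h}:Z^\circ\to Z_i$ as follows. On the copy of $Z_i'$ in the $n$-th handle, it is the natural map to $Z_i$ if $h\leq|n_i|$. Everywhere else it is constant with value $z_i$. Put
\[
\calL=\bigotimes_{i,h}\phi_{i,h}^*\calL_{u_i}.
\]
This sheaf has the monodromy described in (b). The maps $f_i\circ\phi_{i,h}$ define a morphism $Z^\circ\to\prod_i X_i^N$. Along it, $\calL$ is a subquotient of the pullback of the external tensor product of $N$ copies of each $\calE_i$. The morphism extends to $Z\to\prod_i\overline X_i^N$.

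Next choose a line bundle on $Z$ of degree $2g(C)+\nu(C)+1$ on each component $C$. By Riemann--Roch, its sections on $C$ can be prescribed on any effective divisor of degree $\nu(C)+2$. So it is very ample on $Z$, and it embeds $Z$ in some $\PP^s$. We obtain a closed immersion
\[
Z\hookrightarrow W=\PP^s\times\prod_i\overline X_i^N.
\]
Let $H$ be the sum of the pullbacks of the hyperplane class of $\PP^s$ and of fixed very ample divisors on the $\overline X_i$.

We have $|S_j|\leq(2N+1)^r$, so $s$, $\dim W$, and the number of components of $Z$ are moderate. On any component $C$, each coordinate map to an $\overline X_i$ is either constant or belongs to a fixed finite list. Hence $H\cdot C$, $K_W\cdot C$ and the degree of $Z$ are moderate, while $g(C)$ is bounded. Lemma~\ref{lem:surface} now gives a surface $Y$ satisfying (a). Let $V\subseteq Y$ be the preimage of $\prod_i X_i^N$, and let $\calH$ be the pullback of the external tensor product to $V$.

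It remains to arrange $(*)$. The set $Y\setminus V$ is the union of the pullbacks of the $D_i$ under the coordinate maps. Each pullback is an effective divisor containing no component of $Z$. Its intersection number with any component $C$ is at most a constant $c\geq 1$ independent of $j$.

Take $y\in C\setminus V$, which is not a node. Blow up $y$, then the point of the strict transform of $C$ above $y$, and so on, $c$ times in all. Each step lowers every positive local intersection number of $C$ with the strict transforms of those divisors. So at the end, the only boundary curve through the point of $C$ above $y$ is the last exceptional curve, which is transverse to $C$. The local monodromy there is pro-$\ell$, because our data are standard.

Do this for every such $y$. The number of points of $C\setminus V$ is bounded independently of $j$, so $C^2$ drops by a bounded amount and (a) persists.
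\end{proof}

\subsection{A degenerate intersection form}\label{subsec:end}

By Proposition~\ref{prop:bouquet}(a), there is a moderate integer $\beta$ with $\beta>\nu(C)$ and $\beta\geq1-C^2$ for all $C$. Proposition~\ref{prop:rational} shows that
\begin{equation}\label{eq:invertible}
b-A \text{ is invertible on } M(\calL) \text{ whenever all the } b_C \text{ are rational and } \geq\beta.
\end{equation}
We will choose $b$ so as to contradict this.

Choose a basis of each line $H^0(C^\circ,\calL)$ so that along the $n$-th handle all gluing constants are $1$, except at the last node, where the constant is $\zeta_n$. The block of $b-A$ belonging to this handle is a tridiagonal $m\times m$ matrix $T_n$. It has the $b_C$ on the diagonal and $-1$ next to the diagonal. It is positive definite, and
\[
(T_n^{-1})_{1m}=(T_n^{-1})_{m1}=1/\det T_n.
\]
The entries coupling $B$ to the first curve of the handle are $-1$ and $-1$. Those coupling $B$ to the last curve are $-\zeta_n$ and $-\zeta_n^{-1}$. After all handles are eliminated, the Schur complement at $B$ is therefore
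\begin{equation}\label{eq:schur}
b_B-\sum_{n\in S_j}\bigl((T_n^{-1})_{11}+(T_n^{-1})_{mm}\bigr)
-\sum_{n\in S_j}\frac{\zeta_n+\zeta_n^{-1}}{\det T_n}.
\end{equation}

Set all diagonal entries of $T_n$ except the first equal to $\beta$. Then $\det T_n$ is an increasing affine function of the first entry, with rational coefficients. When the first entry is $\beta$, it is at most $\beta^m$ by Hadamard's inequality. So a suitable rational first entry $\geq\beta$ makes $\det T_n$ equal to any prescribed rational number $\geq\beta^m$.

Put $\kappa=\rho^{-j}\beta^{-m}$. Since $|a_n|\leq\rho^j$, we can arrange that
\[
\det T_n=\frac{1}{\kappa|a_n|}\qquad(n\in S_j).
\]
By \eqref{eq:relation}, the last sum in \eqref{eq:schur} is now
\[
\kappa\sum_{n\in S_j}a_n(u^n+u^{-n})=\kappa(1-a_0).
\]
So \eqref{eq:schur} vanishes if we take
\[
b_B=\kappa(1-a_0)+\sum_{n\in S_j}\bigl((T_n^{-1})_{11}+(T_n^{-1})_{mm}\bigr).
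\]
This number is rational and at least $\rho^{-j}\beta^{-m}(1-\rho)$. As $m$ is fixed and $\beta$ is moderate, it exceeds $\beta$ for large $j$. This contradicts \eqref{eq:invertible}, and the claim is proved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_1,\dots,u_r$ be arbitrary multipliers. By Lemma~\ref{lem:standard}, suitable powers $u_i^{e_i}$ are standard. The claim gives a homomorphism from $\QQ[u_1^{\pm e_1},\dots,u_r^{\pm e_r}]$ to $\CC$ which carries these powers to the unit circle. It extends to the integral extension $\QQ[u_1^{\pm1},\dots,u_r^{\pm1}]$, and the extension carries the $u_i$ to the unit circle.

Consider the compact space of all functions from $\calU$ to the unit circle. For each finite subset of $\calU$, the functions which respect every rational polynomial relation among its elements form a closed subset. We have just shown that these closed subsets have the finite intersection property. Any function in their intersection defines the required $\iota$.
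\end{proof}

\subsection{Unitarity}

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
Every nontrivial $\gamma\in\pi_1(\Gamma)$ is conjugate to a closed walk without backtracking. Such a walk defines a polygon mapping to $Z$, whose sides are normalizations of components. On this polygon, $\calF$ is constant on the sides and has monodromy conjugate to $\sigma(\gamma)$. Hence every eigenvalue of $\sigma(\gamma)$ is a multiplier.

Thus $\iota\circ\Trace\sigma$ is defined. It is a pseudocharacter, since the defining identities are polynomial. By \cite[Theorem~1]{tay}, it is the character of a semisimple complex representation $\sigma'$. By Theorem~\ref{thm:main}, this character is bounded in absolute value by the rank.

The image of a semisimple representation in characteristic $0$ spans an algebra on which the trace form is nondegenerate. Choose $\gamma_1,\dots,\gamma_t$ whose images form a basis of this algebra. The numbers $\Trace\sigma'(\gamma\gamma_i)$ are then linear coordinates for $\sigma'(\gamma)$. So $\sigma'$ has bounded image, and it preserves a positive definite hermitian form. This proves (a).

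In (b), the characteristic polynomial of $\sigma(\gamma)$ has rational coefficients by Newton's identities. So $\iota$ carries its roots in $\Ql$ to all of its complex roots.

In (c), let $\Delta$ be a subgroup on which the traces are $p$-adically bounded. For $\gamma\in\Delta$, the traces of all powers of $\gamma$ are $p$-adically bounded, so the eigenvalues of $\sigma(\gamma)$ are integral above $p$. Hence $\Trace\sigma$ takes values in $\ZZ$ on $\Delta$. By (b), it takes only finitely many values there. The coordinate argument above now shows that the semisimplification of $\sigma|_\Delta$ has finite image. Its kernel acts unipotently.
\end{proof}

\subsection{Which numbers occur?}

By a Weil number of weight $0$ we mean an algebraic number which is a unit away from $p$, and all of whose complex conjugates have absolute value $1$. The next statement is a consequence of the known geometry of supersingular loci. We include it to show that Theorem~\ref{thm:main} is not about roots of unity in disguise.

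\begin{prop}\label{prop:sharp}
Every Weil number $u\in\Ql$ of weight $0$ has a positive power which is a multiplier.
\end{prop}

\begin{proof}
We may assume that $u\neq\pm1$. Then $L=\QQ(u)$ is a CM field, say of degree $g$, and multiplication by $u$ preserves the positive definite form $\Trace_{L/\QQ}(x\overline y)$.

Let $E$ be a supersingular elliptic curve over $k$, and put $Q=\End(E)\otimes\QQ$. Every positive rational number is a reduced norm from $Q$. So the induced hermitian form on $L\otimes Q$ is isomorphic to the standard form of rank $g$. Thus $u$ gives a quasi-isogeny $\gamma$ of $E^g$ which respects the product polarization. Its eigenvalues on the rational $\ell$-adic Tate module are the conjugates of $u$. Since $u$ is a unit away from $p$, some power $\gamma^n$ preserves all Tate modules away from $p$, together with a chosen full level structure of level at least $3$ and prime to $p$.

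Let $\mathcal M$ be the height zero part of the reduced Rapoport--Zink space of the polarized $p$-divisible group of $E^g$. It is connected \cite{vie}. It maps to the smooth moduli space of principally polarized abelian varieties with the chosen level \cite[Chapter~6]{rz}. The pullback of the universal $\ell$-adic Tate module is constant on $\mathcal M$. The base point and its translate by $\gamma^n$ have the same image, and the two stalks are identified by $\gamma^{\pm n}$.

Join these two points by a chain of curves in $\mathcal M$. This gives a polygon in the moduli space, and for one of its orientations the multipliers include $u^n$.
\end{proof}

Suppose that $u$ lies in a CM field and is a unit away from $p$. If one complex conjugate of $u$ has absolute value $1$, then all do. So Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} together show that some positive power of $u$ is a multiplier if and only if $u$ is a Weil number of weight $0$.

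\end{document}
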